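\documentclass{article}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\cls}{\mathcal C}
\newcommand{\fv}{\mathsf{fv}}
\newcommand{\known}{\mathsf{known}}
\newcommand{\reach}{\mathsf{reach}}
\newcommand{\Bit}{\mathsf{Bit}}
\newcommand{\Val}{\mathsf{Val}}
\newcommand{\Col}{\mathsf{Col}}

\begin{document}
\title{Flat and One-Variable Clauses without Resolution:\\
A Short Proof of the Complexity Bounds\\ for Single Blind Copying}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Seidl and Verma proved that satisfiability for the clause class $\cls$ of
Comon and Cortier is NEXPTIME-complete, that it is DEXPTIME-complete for Horn
clauses, and that secrecy for protocols with single blind copying is
DEXPTIME-complete. We give a short proof of these results which uses neither
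resolution nor unification. A single recursion on ground terms turns a suitable
truth assignment for exponentially many ground instances into a Herbrand model.
In general the assignment is guessed, and in the Horn case it is computed.
\end{abstract}

\section{Introduction}

First order clauses are a standard tool for proving that a cryptographic
protocol keeps a secret over any number of
sessions~\cite{Blanchet,Weidenbach}. The question is undecidable even with
finitely many nonces~\cite{CC05}. Comon and Cortier~\cite{CC03} showed that it
becomes decidable under \emph{single blind copying}, where a protocol step
handles at most one unknown message. They translated such protocols into a
class $\cls$ which mixes \emph{one-variable} clauses, describing the agents,
with \emph{flat} clauses, describing the adversary. Their procedure runs in
triply exponential time~\cite{Cortier}.

The exact complexity was found by Seidl and Verma~\cite{SV}: satisfiability for
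$\cls$ is NEXPTIME-complete, while its Horn fragment and the secrecy problem
are DEXPTIME-complete. The difficulty lies in the upper bounds. Their proof
decomposes terms into reduced factors and analyzes the unifiers of these
factors. It then establishes completeness of ordered resolution with selection,
two kinds of splitting and literal replacement. Finally it simulates this
calculus by propositional reasoning, through a case analysis over all pairs of
four clause types. For Horn clauses they also sketch a normalization procedure,
and a later paper~\cite{SV07} simplifies and extends the treatment of Horn
clauses. We know of no substantially different proof of the NEXPTIME bound.

We reprove all three results
(Theorems~\ref{th:general}--\ref{th:secrecy}) by constructing a model directly.
The \emph{profile} of a term records which of polynomially many one-variable
atoms it satisfies. We map each ground term to one of exponentially many
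representatives of profiles, and pull the truth values back along this map.
The obvious recursive definition of the map fails, because a term such as
$f(t,g(t))$ depends on the relation between its arguments and not just on their
profiles. The repair is to find the largest term from which all the arguments
are built, and to replace only that term by its representative. The choice
depends only on the \emph{set} of arguments, which is what flat clauses
require. One induction shows that it also suits the one-variable clauses.
The same construction serves for Horn and non-Horn clauses.

Several ingredients have earlier sources. Labeling ground terms recursively by
Boolean types is the classical method for set constraints and the monadic
class~\cite{AKVW,BGW}. Reducing $\cls$ to propositional reasoning on
exponentially many instances is the plan of~\cite{SV}, who relate it
to~\cite{GK}. The atoms in our profiles correspond to the auxiliary predicates
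of~\cite{SV}, and our Lemma~\ref{lem:pivot} takes the place of their analysis
of unifiers. Indexing by sets of predicates in the Horn case also appears in
their normalization procedure. The lower bound for secrecy is theirs, and we
include it with a proof. What is new is the construction of
Section~\ref{sec:fold}, which makes a deduction calculus unnecessary. A
simplified NEXPTIME proof was recently given for Maslov's class
K~\cite{Fiuk}; that class has no function symbols of positive arity, and we do
not use it.

\medskip\noindent
{\bf Outline:}
Section~\ref{sec:fol} fixes notation. Section~\ref{sec:protocols} defines the
class $\cls$ and the protocols, and gives the lower bounds.
Section~\ref{sec:terms} collects three facts about one-variable terms.
Section~\ref{sec:fold} contains the model construction and the NEXPTIME upper
bound, and Section~\ref{sec:horn} derives the DEXPTIME upper bounds.

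\section{Clauses and Models}
\label{sec:fol}

We work in first order logic without equality. The finite signature $\Sigma$
contains a constant and is part of the input, so arities are not bounded.
We write $T_\Sigma$ for the set of ground terms, $|t|$ for the number of
symbols of a term $t$, and $\fv(C)$ for the set of variables of a clause $C$.
\emph{Exponential} means bounded by $2^{q(N)}$, where $q$ is a polynomial and
$N$ is the length of the input.

We reserve a variable $x$. A \emph{one-variable term} has no variable other
than $x$, and may be ground. The result of substituting $t$ for $x$ in $s$ is
written $s[t]$, and likewise for atoms and clauses. Note that
$s[t][u]=s[t[u]]$. A \emph{one-variable clause} has at most one variable, which
we take to be $x$. Predicates are unary. Other arities in one-variable clauses
are removed by writing $P(t_1,\ldots,t_n)$ as $P'(f_P(t_1,\ldots,t_n))$, with
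new symbols $P'$ and $f_P$.

A \emph{Herbrand interpretation} is a set of ground atoms, namely the true
ones. A clause set has a model iff it has a Herbrand model. A \emph{Horn
clause} has at most one positive literal; if it has one we write it as
$\alpha\leftarrow\beta_1,\ldots,\beta_n$. A satisfiable set of Horn clauses has
a least Herbrand model. For a finite set of ground Horn clauses, satisfiability
can be tested and the least model computed in polynomial time~\cite{DG}.

\section{Cryptographic Protocols}
\label{sec:protocols}

A finite clause set belongs to the class $\cls$ if each of its clauses $C$ is a
one-variable clause or has the form
\begin{equation}
\label{eq:class}
C=\bigvee_{i=1}^k \pm_i P_i\bigl(u_i[f_i(y^i_1,\ldots,y^i_{n_i})]\bigr)
\ \lor\ \bigvee_{j=1}^l \pm_j Q_j(y_j),
\end{equation}
where $k,l\ge0$, each $u_i$ is a one-variable term, and
$\{y^i_1,\ldots,y^i_{n_i}\}=\fv(C)$ for each $i$. The variables in these lists
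may be repeated and may come in any order. The clause is \emph{flat} if every
$u_i$ is $x$.

We use the protocol model of~\cite{SV}. Messages are terms, with pairing
$\langle y,z\rangle$ and encryption $\{y\}_z$ among the function symbols. A
state is a control point applied to a tuple of stored messages. A protocol has
finitely many ground initial states and finitely many rules
\[
q:\mathsf{recv}(m)\ \rightarrow\ q':\mathsf{send}(m'),
\]
where the control point of the state $q'$ comes after that of $q$ in a fixed
strict order. A public constant stands in for an absent message. Nonces are
constants, so their number is bounded, while initial states and rules can be
used arbitrarily often. Single blind copying means that no rule has two
distinct variables.

The meaning of a protocol is the least model of the following Horn clauses.
Each initial state $q$ gives $\reach(q)$, each public message $m$ gives
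$\known(m)$, and each rule gives the one-variable clauses
\[
\reach(q')\leftarrow\reach(q),\known(m)
\qquad
\known(m')\leftarrow\reach(q),\known(m).
\]
The adversary can pair, project, encrypt, decrypt and apply public functions.
These abilities are flat clauses, such as
$\known(y)\leftarrow\known(\{y\}_z),\known(z)$. Asymmetric keys add further
flat and one-variable clauses. A ground message $m$ is \emph{secret} if
$\known(m)$ is not in the least model, that is, if the clauses stay satisfiable
when $-\known(m)$ is added. Thus secrecy reduces to satisfiability of Horn sets
in $\cls$.

The lower bounds rest on two standard hard problems.
\begin{itemize}
\item \emph{Succinct 3-colorability} is NEXPTIME-hard~\cite{PY}. The input is a
Boolean circuit computing the edge relation of a graph on $\{0,1\}^n$, and the
question is whether this graph is 3-colorable.
\item \emph{Reachability in alternating pushdown systems} is
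DEXPTIME-hard~\cite{CKS}. The input is a ground atom and a set of clauses of
the forms $P(a)$, $P(s)\leftarrow Q(t)$ and $P(x)\leftarrow P_1(x),P_2(x)$,
where $a$ is a constant and $s,t$ are built from $x$ and unary symbols. The
question is whether the atom lies in the least model.
\end{itemize}

\begin{theorem}
\label{th:hard}
Satisfiability for $\cls$ is NEXPTIME-hard. Satisfiability of Horn sets in
$\cls$, and secrecy for protocols with single blind copying, are DEXPTIME-hard.
\end{theorem}
\begin{proof}
Given a circuit, take a constant $a$, unary symbols $f_1,\ldots,f_n$ and a
binary symbol $g$. The predicates $\Bit_1,\ldots,\Bit_n$ attach a bit vector to
each element. Flat clauses can state that
\begin{itemize}
\item the vector of $f_i(y)$ is that of $y$ with bit $i$ flipped;
\item for each gate $\gamma$, the atom $\Val_\gamma(g(y,z))$ gives the value of
$\gamma$ on the vectors of $y$ and $z$;
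\item $\Col_1(y)\lor\Col_2(y)\lor\Col_3(y)$, and
$-\Val_{\mathrm{out}}(g(y,z))\lor-\Col_c(y)\lor-\Col_c(z)$ for $c=1,2,3$.
\end{itemize}
In a model every vector is attached to some element, and choosing one element
for each vector yields a 3-coloring. Conversely, a 3-coloring yields a Herbrand
model: attach the zero vector to $a$ and to all terms $g(s,t)$, let the first
two items determine the other vectors and the gate values, and color each term
like its vector.

For the other claims it suffices to treat secrecy. We use the encoding
of~\cite{SV}, which follows~\cite{DLMS}. Given an alternating pushdown system
with least model $L$, take a private key $K$ and encode an atom $P(t)$ as
$\{\langle P,t\rangle\}_K$. Take two control points which store nothing, the
first one initial. Each clause becomes a rule from the first to the second,
which receives the encoded premises, paired if there are two, and sends the
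encoded conclusion. By induction on derivations, the adversary learns the code
of every atom in $L$.

For the converse define \emph{harmless} messages as follows. The key $K$ is not
harmless, a message $\{m\}_K$ is harmless iff it encodes an atom of $L$, and
any other message is harmless iff all its arguments are. Public constants are
harmless, and the rules and the adversary's operations preserve harmlessness.
So the adversary knows only harmless messages. Hence the code of an atom is
secret iff the atom is not in $L$, and DEXPTIME is closed under complement.
\end{proof}

\section{One-Variable Terms: Pivots}
\label{sec:terms}

From now on fix a clause set $S$ in $\cls$. We rely on one observation. For a
one-variable term $s$, every subterm occurrence in $s[t]$ is of one of three
kinds:
\begin{equation}
\label{eq:kinds}
\begin{array}{l}
\text{a ground subterm of $s$;}\\
\text{$w[t]$, for a non-ground subterm $w$ of $s$;}\\
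\text{a proper subterm of a substituted copy of $t$.}
\end{array}
\end{equation}

\begin{lemma}
\label{lem:cancel}
If $t$ is not a ground subterm of the one-variable term $s$, then $s$ is
recovered from $s[t]$ by replacing all occurrences of $t$ by $x$.
\end{lemma}
\begin{proof}
In~\eqref{eq:kinds}, subterms of the first kind differ from $t$, those of the
third kind are smaller than $t$, and those of the second kind are larger than
$t$ unless $w=x$.
\end{proof}

Let $D_0$ consist of $x$, one constant of $\Sigma$, the arguments of the
literals in the one-variable clauses of $S$, and the terms $u_i$ in the other
clauses of $S$. Let $D$ be the set of one-variable terms $v$ such that $v[w]$
is a subterm of a member of $D_0$ for some non-ground one-variable term $w$.

\begin{lemma}
\label{lem:D}
The set $D$ contains $D_0$ and is closed under subterms. If $v[w]\in D$ with
$w$ non-ground, then $v\in D$. Moreover $D$ has polynomial size and is
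computable in polynomial time.
\end{lemma}
\begin{proof}
Taking $w=x$ gives $D_0\subseteq D$. If $v'$ is a subterm of $v$, then $v'[w]$
is a subterm of $v[w]$. The next claim holds because $v[w][w']=v[w[w']]$, and
$w[w']$ is non-ground when $w$ and $w'$ are. Finally, a ground $v\in D$ is
itself a subterm of a member of $D_0$. A non-ground $v\in D$ is recovered, by
Lemma~\ref{lem:cancel}, from two such subterms, namely $v[w]$ and $w$.
\end{proof}

Let $G$ be the set of ground members of $D$. For a ground term $t$ put
$D[t]=\{s[t]\mid s\in D\}$, and for a set $A$ of ground terms put
$D[A]=\bigcup_{t\in A}D[t]$. The set $B=D[G]$ contains $G$, and
by~\eqref{eq:kinds} it is closed under subterms.

Let $X$ be a finite set of ground terms with $X\not\subseteq G$. A
\emph{pivot} of $X$ is a ground term $t\notin G$ such that $X\subseteq D[t]$.
Each member of $X$ then equals $s[t]$ for exactly one $s\in D$, by
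Lemma~\ref{lem:cancel}. A pivot is a subterm of every member of $X\setminus G$,
so there are only finitely many pivots. Larger pivots factor through smaller
ones:

\begin{lemma}
\label{lem:pivot}
Let $t,t'$ be pivots of $X$ with $|t|\le|t'|$. Then $t'=w[t]$ for some
non-ground $w\in D$. Further, if $s,s'\in D$ and $s[t]=s'[t']$, then $s=s'[w]$.
\end{lemma}
\begin{proof}
Pick a member of $X\setminus G$ and write it as $r[t]$ with $r\in D$. Its
subterm $t'$ is neither in $G$ nor smaller than $t$. By~\eqref{eq:kinds},
$t'=w[t]$ for a non-ground subterm $w$ of $r$. Now suppose that
$s[t]=s'[t']=s'[w][t]$. All ground subterms of $s$ and of $s'[w]$ lie in $G$,
and $t$ does not. So $s=s'[w]$ by Lemma~\ref{lem:cancel}.
\end{proof}

\section{Combination: Folding the Herbrand Universe}
\label{sec:fold}

Let $\Pi$ be the set of atoms $P(v)$, where $P$ is a predicate of $S$ and
$v\in D$. It has polynomial size. The \emph{profile} of an element $a$ of a
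structure is the set of atoms of $\Pi$ which are true when $x$ denotes $a$. In
particular, the profile of a ground term $t$ in a Herbrand interpretation $I$
is $\{\alpha\in\Pi\mid\alpha[t]\in I\}$.

Let $A\supseteq G$ be a finite set of ground terms, possibly containing
constants outside $\Sigma$. Note that $A\cup B\subseteq D[A]$. Let $S_A$ be the
set of instances of clauses of $S$ obtained by replacing all variables by
members of $D[A]$, and let
\[
F_A=\{f(e_1,\ldots,e_n)\mid f\in\Sigma\text{ of arity }n\ge0,\ 
e_1,\ldots,e_n\in D[A]\}.
\]
A \emph{certificate} is such a set $A$ together with a Herbrand interpretation
$I$ such that
\begin{itemize}
\item[(C1)] $I$ satisfies $S_A$, and
\item[(C2)] in $I$, every term of $F_A$ has the profile of some term of $A$.
\end{itemize}

We show that a certificate yields a model. Fix a certificate $(A,I)$. Write
$t\sim t'$ if two terms have the same profile in $I$, and $\alpha\equiv\beta$
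if two ground atoms have the same truth value in $I$. We shall define a map
$h:T_\Sigma\to A$ and let each term $t$ behave like $h(t)$.

\begin{example}
Let $S=\{P(f(x,g(x))),\ -P(f(x,x))\}$, and suppose that we chose $h$ so that
always $h(f(t_1,t_2))\sim f(h(t_1),h(t_2))$. It can happen that
$h(t)=h(g(t))=c$. Then $f(t,g(t))$ behaves like $f(c,c)$, and the first clause
fails. Instead we should notice that $t$ is a pivot of $\{t,g(t)\}$, and let
$f(t,g(t))$ behave like $f(c,g(c))$.
\end{example}

Together with $h$ we define a map $\lambda_X:X\to D[A]$ for every finite
$X\subseteq T_\Sigma$.
\begin{itemize}
\item[(i)] If $X\subseteq B$, then $\lambda_X(t)=t$.
\item[(ii)] If $X\not\subseteq B$ and $X$ has a pivot, fix a pivot $t_X$ of
largest size. For $s\in D$ with $s[t_X]\in X$, put
$\lambda_X(s[t_X])=s[h(t_X)]$.
\item[(iii)] Otherwise $\lambda_X(t)=h(t)$.
\end{itemize}
Using (C2), choose $h(f(t_1,\ldots,t_n))$ in $A$ so that
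\begin{equation}
\label{eq:h}
h(f(t_1,\ldots,t_n))\sim f(\lambda_X(t_1),\ldots,\lambda_X(t_n)),
\qquad X=\{t_1,\ldots,t_n\}.
\end{equation}
This is a recursion on the size of terms, since $\lambda_X$ uses $h$ only on
subterms of members of $X$. As $B$ is closed under subterms, case (i) gives
\begin{equation}
\label{eq:base}
h(t)\sim t\qquad\text{for }t\in B.
\end{equation}
The next lemma says that, as far as $\Pi$ can tell, $h$ commutes with the terms
of $D$.

\begin{lemma}
\label{lem:commute}
If $v$, $s$ and $v[s]$ belong to $D$, then for all predicates $P$ of $S$ and
all $t\in T_\Sigma$,
\[
P\bigl(v[h(s[t])]\bigr)\equiv P\bigl(v[s[h(t)]]\bigr).
\]
\end{lemma}
\begin{proof}
We use induction on $|s|$, for all $v$ at once. The case $s=x$ is trivial. Let
$s=f(s_1,\ldots,s_n)$ with $n\ge0$, and let
$X=\{s_1[t],\ldots,s_n[t]\}\subseteq D[t]$.

Suppose that $X\subseteq B$. Then $h(s[t])\sim s[t]$ by~\eqref{eq:h}, so the
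left side has the truth value of $P(v[s[t]])$. If $s$ is ground, this atom is
the right side. Otherwise $t$ is a subterm of a member of $X$, so $t\in B$ and
$h(t)\sim t$. Since $v[s]\in D$, we get $P(v[s[t]])\equiv P(v[s[h(t)]])$.

Suppose that $X\not\subseteq B$. Then $s$ is non-ground and $t\notin G$. So $t$
is a pivot of $X$, and case (ii) applies. Write $s_i[t]=s'_i[t_X]$ with
$s'_i\in D$, and put $s'=f(s'_1,\ldots,s'_n)$. Lemma~\ref{lem:pivot} gives a
non-ground $w\in D$ with $t_X=w[t]$ and $s=s'[w]$. Here $|w|<|s|$, because $s'$
is neither ground nor $x$. Also $v[s']\in D$ by Lemma~\ref{lem:D}, because
$v[s'][w]=v[s]\in D$. Now~\eqref{eq:h} reads $h(s[t])\sim s'[h(w[t])]$.
Therefore
\[
P\bigl(v[h(s[t])]\bigr)\equiv P\bigl(v[s'[h(w[t])]]\bigr)
\equiv P\bigl(v[s'[w[h(t)]]]\bigr)=P\bigl(v[s[h(t)]]\bigr),
\]
where the second step is the induction hypothesis for $v[s']$ and $w$.
\end{proof}

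\begin{lemma}
\label{lem:model}
If $S$ has a certificate, then $S$ is satisfiable.
\end{lemma}
\begin{proof}
Let $J=\{P(t)\mid t\in T_\Sigma,\ P(h(t))\in I\}$. Lemma~\ref{lem:commute} with
$v=x$ gives
\begin{equation}
\label{eq:J}
P(s[t])\in J\iff P(s[h(t)])\in I\qquad(s\in D,\ t\in T_\Sigma).
\end{equation}
So for a one-variable clause $C$ of $S$, the instance $C[t]$ is true in $J$ iff
$C[h(t)]$ is true in $I$. The latter holds by (C1).

Now let $C\in S$ be one of the other clauses, of the form~\eqref{eq:class}, and
let $\sigma$ be a ground substitution over $\Sigma$. Put
$X=\{y\sigma\mid y\in\fv(C)\}$, and define $\tau$ on $\fv(C)$ by
$y\tau=\lambda_X(y\sigma)$. Then $C\tau\in S_A$, so $C\tau$ is true in $I$. We
compare $C\sigma$ and $C\tau$ literal by literal. First,
\[
Q_j(y_j\sigma)\in J\iff Q_j(y_j\tau)\in I.
\]
This follows from~\eqref{eq:base} in case (i), from~\eqref{eq:J} in case (ii),
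and from the definition of $J$ in case (iii). Next let
$r=f_i(y^i_1,\ldots,y^i_{n_i})$. The set of arguments of $r\sigma$ is exactly
$X$, so~\eqref{eq:h} says that $h(r\sigma)\sim r\tau$. As $u_i\in D$,
\eqref{eq:J} gives
\[
P_i(u_i[r\sigma])\in J\iff P_i(u_i[h(r\sigma)])\in I
\iff P_i(u_i[r\tau])\in I.
\]
Hence $C\sigma$ is true in $J$, and $J$ is a model of $S$.
\end{proof}

It remains to find certificates. Introduce a new constant $c_p$ for each
$p\subseteq\Pi$. For a family $T$ of subsets of $\Pi$, put
$A(T)=G\cup\{c_p\mid p\in T\}$. The set $D[A(T)]$ has at most
$|D|\,(|G|+2^{|\Pi|})$ members. Arities and numbers of variables are bounded by
the length of the input. So $S_{A(T)}$ and $F_{A(T)}$ have exponential size and
can be listed in exponential time.

\begin{theorem}
\label{th:general}
Satisfiability for $\cls$ is NEXPTIME-complete.
\end{theorem}
\begin{proof}
Suppose that $S$ has a model. Let $T$ be the set of profiles of its elements,
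interpret each $c_p$ with $p\in T$ by an element of profile $p$, and let $I$ be
the set of true ground atoms. Then $(A(T),I)$ is a certificate. With
Lemma~\ref{lem:model}, it follows that $S$ is satisfiable iff it has a
certificate of the form $(A(T),I)$.

Conditions (C1) and (C2) involve only the atoms of $S_{A(T)}$ and the atoms
$\alpha[u]$ with $\alpha\in\Pi$ and $u\in A(T)\cup F_{A(T)}$. So we can guess
$T$ and the truth values of these atoms, and check both conditions, in
exponential time. Hardness is part of Theorem~\ref{th:hard}.
\end{proof}

\section{The Horn Case}
\label{sec:horn}

Now let $S$ be Horn. We compute a certificate instead of guessing one. The
constant $c_p$ will stand for an element which satisfies $p$ and as little else
as possible. Such elements exist by the classical fact that Horn clauses are
preserved under direct products~\cite{Horn}.

\begin{lemma}
\label{lem:least}
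If $S$ is satisfiable, it has a model $M$ with the following property. Whenever
$p\subseteq\Pi$ is contained in the profile of some element, there is a least
profile containing $p$, with respect to inclusion, among the profiles of
elements of $M$.
\end{lemma}
\begin{proof}
Take any model, with domain $U$. Let $M$ consist of all functions $U\to U$.
Function symbols act pointwise, and a predicate holds of a function iff it
holds of all its values. Applying a Horn clause of $S$ at each coordinate shows
that it holds in $M$.

The profile of a function is the intersection of the profiles of its values.
So it contains $p$ iff all values lie in the set $U_p$ of those elements of $U$
whose profile contains $p$. If there is such a function, then $U_p$ is
non-empty, and any function from $U$ onto $U_p$ has the least profile
containing $p$.
\end{proof}

For a family $T$ of subsets of $\Pi$, let $H_T$ consist of $S_{A(T)}$ and the
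following ground Horn clauses, for all $p=\{\beta_1,\ldots,\beta_m\}\in T$:
\begin{itemize}
\item[(H1)] $\beta_i[c_p]$, for $1\le i\le m$;
\item[(H2)] $\alpha[u]\leftarrow\alpha[c_p],\beta_1[u],\ldots,\beta_m[u]$, for
$\alpha\in\Pi$ and $u\in F_{A(T)}$.
\end{itemize}
The algorithm starts with $T=\emptyset$ and repeats the following round.
\begin{quote}
If $H_T$ is unsatisfiable, reject. Otherwise compute its least model $I$. If
the profile in $I$ of every term of $F_{A(T)}$ belongs to $T$, accept.
Otherwise add the missing profiles to $T$.
\end{quote}

\begin{theorem}
\label{th:horn}
Satisfiability of Horn sets in $\cls$ is DEXPTIME-complete.
\end{theorem}
\begin{proof}
Every round except the last enlarges $T$, so there are at most $2^{|\Pi|}+1$
rounds. Each takes exponential time, since $H_T$ is a ground Horn set of
exponential size.

Suppose that the algorithm accepts, and let $u\in F_{A(T)}$ have profile
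$p\in T$ in $I$. The profile of $c_p$ contains $p$ by (H1), and is contained in
that of $u$ by (H2). So $u$ and $c_p$ have the same profile. Thus $(A(T),I)$ is
a certificate, and $S$ is satisfiable by Lemma~\ref{lem:model}.

Conversely, suppose that $S$ is satisfiable, and take $M$ from
Lemma~\ref{lem:least}. We show that in every round each $p\in T$ is contained
in the profile of an element of $M$, and that the round does not reject. The
first assertion holds initially. If it holds in some round, interpret each
$c_p$ with $p\in T$ by an element with the least profile containing $p$. Then
$M$ satisfies $S_{A(T)}$ and (H1), and it satisfies (H2) by leastness. So the
round does not reject, and all atoms of the least model $I$ are true in $M$.
Hence the profile in $I$ of any $u\in F_{A(T)}$ is contained in the profile of
the value of $u$ in $M$, and the first assertion holds in the next round.
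Since the algorithm terminates, it accepts.

Hardness is part of Theorem~\ref{th:hard}.
\end{proof}

Section~\ref{sec:protocols} reduced secrecy to this problem and showed it to be
DEXPTIME-hard. Hence:

\begin{theorem}
\label{th:secrecy}
For protocols with single blind copying, finitely many nonces and arbitrarily
many sessions, secrecy is DEXPTIME-complete.
\end{theorem}

\section{Conclusion}

Both upper bounds for $\cls$ follow from Lemma~\ref{lem:model}, which turns a
condition on exponentially many ground atoms into a model. The two kinds of
clauses are reconciled by one choice: take the largest pivot of the set of
arguments. The only difference between the NEXPTIME and the DEXPTIME bound is
whether the certificate is guessed or obtained from least models. The paper of
Seidl and Verma also proves a separate DEXPTIME bound for non-Horn sets
consisting of one-variable clauses only. We have not needed or reproved that
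bound.

\end{document}
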